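\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\def\cP{{\mathcal P}}
\def\cE{{\mathcal E}}
\def\eps{\varepsilon}

\begin{document}

\title{Randomized Line-of-Sight Pursuit in Arbitrary Simple Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A pursuer and an evader take turns moving up to unit distance inside a simple polygon with $n$ vertices and diameter $D$. The evader is always told where the pursuer is. The pursuer has only line-of-sight vision, but she may toss coins. Isler, Kannan and Khanna gave a randomized strategy for a single pursuer with an exponential bound on the expected capture time, and left open whether polynomial time is possible.

We show that it is not possible in arbitrary simple polygons. There are polygons with $D=O(n)$ in which every randomized pursuer needs expected time $2^{\Omega(n^{1/4})}$ just to come within unit distance of the evader. These polygons have features smaller than one step. For a pursuer whose sensor has bounded range, the same argument gives an exponential lower bound in a rectangle. In the other direction, we show that four randomized line-of-sight pursuers capture the evader in expected time $O(n^4D^4)$ in every simple polygon, however small its features are.
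\end{abstract}

\section{Introduction}

Let $Q$ be a simple polygon with $n$ vertices. Let $d$ be the shortest path metric of $Q$, and let $D\geq 1$ be its diameter. A pursuer $\cP$ and an evader $\cE$ move alternately in $Q$, each by distance at most one per turn. The evader knows the position of $\cP$ at all times. The pursuer \textbf{sees} the evader only when the segment joining them lies in $Q$. She \textbf{captures} him by ending her turn at a point that sees him from distance at most one.

A pursuer with full information wins this game in polynomial time, while a deterministic line-of-sight pursuer may never find the evader at all \cite{ikk,guibas}. Isler, Kannan and Khanna \cite{ikk} showed that randomization changes the picture. One randomized pursuer can \emph{locate} the evader in polynomial expected time. They also gave capture strategies: a polynomial one for two pursuers, and an exponential one for a single pursuer. The single pursuer is slow because she has to guess correctly every time that the evader disappears. Their work leaves open whether this cost is necessary. Can one randomized line-of-sight pursuer capture the evader in polynomial expected time in every simple polygon?

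We answer this question in the negative.

\begin{theorem}\label{thm:one}
For every integer $m\geq 9$ there is a simple polygon with $O(m^4)$ vertices and diameter $O(m^4)$ in which the evader has a randomized strategy with the following property. For every randomized line-of-sight pursuer and every integer $T\geq 1$, the probability that $d(\cP,\cE)\leq 1$ at some time in the first $T$ rounds is at most $3T\,2^{-m}$. In particular, the expected capture time is at least $2^m/12=2^{\Omega(n^{1/4})}$.
\end{theorem}

The polygons in Theorem~\ref{thm:one} have tiny notches, whose only purpose is to keep the evader out of view. If the pursuer's sensor has limited range, then no notches are needed.

\begin{theorem}\label{thm:range}
Let $m\geq 9$ and $\rho\geq 1$ be integers, and suppose that $\cP$ senses $\cE$ only within distance $\rho$. There is a rectangle with sides $O(\rho m^4)$ and $O(\rho m)$ in which the evader can force the expected capture time of every randomized pursuer to be at least $2^m/12$.
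\end{theorem}

Small features do not defeat a team of constant size.

\begin{theorem}\label{thm:four}
In every simple polygon, four randomized line-of-sight pursuers can capture the evader in expected time $O(n^4D^4)$.
\end{theorem}

The evader's strategy for Theorems~\ref{thm:one} and~\ref{thm:range} uses a chain of long, thin diamonds. When he is chased through a diamond, he follows its upper or lower side at random. The diamonds are so thin that these detours cost him almost none of his lead. A pursuer who guesses the wrong side lets him slip past her and return to the middle of the chain. While he is passing, she is level with him, and a pursuer who could see him would stay level and close in. The evader shakes her off with random steps to the left and right. To win, the pursuer must therefore guess either $m$ sides in a row or $m$ steps in a row.

We prove Theorems~\ref{thm:one} and~\ref{thm:range} in Section~\ref{sec:one}, and Theorem~\ref{thm:four} in Section~\ref{sec:four}. Section~\ref{sec:conclusion} lists the cases that we do not resolve.

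\subsection{Related work}

The game descends from Rado's problem of the lion and the man. Besicovitch's solution \cite{littlewood} uses the fact that a small sideways displacement has only a second order cost, and so do our thin diamonds. Sgall \cite{sgall} analyzed a turn-based version, and Isler et al.\ \cite{ikk} carried his strategy over to simple polygons. Bhadauria et al.\ \cite{bkis} showed that three pursuers with full information suffice in polygons with holes. See \cite{chi} for a survey.

Guibas et al.\ \cite{guibas} studied how many line-of-sight pursuers are needed to locate an evader. For deterministic capture by colocation, Klein and Suri \cite{ks1,ks2} showed that the answer depends on the size of the features of $Q$. If no two vertices are closer than one step, then $O(\log n)$ pursuers suffice in a simple polygon. Without this assumption, the worst case is $\Theta(\sqrt n)$. Their evader hides by hopping between small notches, and we borrow this device. Noori and Isler \cite{ni} gave a deterministic strategy for one line-of-sight pursuer in monotone polygons. Bopardikar, Bullo and Hespanha \cite{bbh} studied pursuit with sensors of limited range.

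The closest lower bound that we know of is for graphs. Isler and Karnad \cite{ik} showed that reducing the cop's visibility can increase the capture time exponentially on a cop-win graph. Theorems~\ref{thm:one} and~\ref{thm:range} show that the same happens in simply connected planar regions.

Our upper bound uses two known ideas. A pursuer guards a segment by following a projection of the evader, as in Aigner and Fromme \cite{af}. The team searches a tree by heading for a random leaf, as in \cite{ikk}.

\subsection{Assumptions of the model}

The pursuers choose their starting points first. In each \textbf{round}, the evader moves and then the pursuers move. As in \cite{bkis,ks1,ks2}, a player may move to any point within shortest path distance one, and positions are sensed between moves. The evader may know the pursuers' strategy, but not the outcomes of their coin tosses. A team of pursuers shares its coins.

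Our lower bounds keep the players more than unit distance apart. They therefore hold for capture by colocation as well as for the capture condition above. Theorem~\ref{thm:four} uses the condition above.

We make no assumption on the distance between vertices. This matters for Theorem~\ref{thm:one}: its notches have size about $1/n$, and the evader's moves bend around their corners. The theorem says nothing about the variants of the game in which features must be larger than a step, or in which every move must be a straight segment.

\section{Evading One Pursuer}\label{sec:one}

In this section, we first show how to evade a pursuer who receives no information. We then arrange for a pursuer with a sensor to receive none.

Fix integers $m\geq 9$ and $\tau\geq 1$. We rescale the plane so that a move has length at most $1/\tau$, and we group the rounds into \textbf{stages} of $\tau$ rounds. Each player travels at most one unit per stage. We write $\cP_t$ and $\cE_t$ for the positions at the start of stage $t=0,1,\ldots$, and $x(Z),y(Z)$ for the coordinates of a point $Z$.

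\begin{definition}
A \textbf{blind pursuer} follows a fixed sequence of points of the plane, one per round, with consecutive points at most $1/\tau$ apart. The evader learns each point only when she arrives there.
\end{definition}

\subsection{Overview}

Set
\[
\sigma=\frac{1}{128m^2},\qquad \eps=\sigma^2,\qquad \ell=512m^3,\qquad J=2m\ell .
\]
These values satisfy
\begin{equation}\label{eq:param}
\sigma\ell=4m\qquad\text{and}\qquad J\eps=1/16 .
\end{equation}
For each integer \textbf{index} $j$ with $|j|\leq J$, let
\[
x_j=(1-\eps)j,\qquad h_j=\sigma\cdot\operatorname{dist}(j,2\ell\mathbb Z).
\]
The \textbf{upper rail} is the polygonal path through the points $(x_j,h_j)$, and the \textbf{lower rail} is the path through the points $(x_j,-h_j)$. Each edge of a rail has length
\begin{equation}\label{eq:edge}
\sqrt{(1-\eps)^2+\eps}\;\leq\; 1-\eps/4 .
\end{equation}
The rails meet at the indices divisible by $2\ell$. They enclose $2m$ \textbf{diamonds}, with $m$ on each side of the origin. The $i$th diamond on the right has its top and bottom at $(X_i,\pm4m)$, where $X_i=x_{(2i-1)\ell}$.

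The evader stays on the rails. In each stage he either rests at index $0$ or \textbf{steps} to an adjacent index, crossing one edge in $\tau$ equal moves. He keeps a sign for each diamond, which tells him whether to use its upper or lower rail.

\begin{definition}
The \textbf{gap} at stage $t$ is $g_t=x(\cE_t)-x(\cP_t)$. Stage $t$ is \textbf{calm} if
\[
|g_t|\geq 3\qquad\text{or}\qquad |y(\cE_t)-y(\cP_t)|\geq 3m ,
\]
and it is \textbf{tense} otherwise. An \textbf{alarm} is a maximal run of consecutive tense stages.
\end{definition}

Algorithm~\ref{alg:evade} gives the strategy. In calm stages, the evader heads for the origin. During an alarm he steps at random until the gap is at least $1/2$ in absolute value, and then he runs away until the alarm ends. His starting point makes stage $0$ calm, so every alarm is preceded by a calm stage.

\begin{algorithm}[ht]
\caption{Evasion Strategy}\label{alg:evade}
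\begin{algorithmic}[1]
\Require $\cE$ starts at index $0$ if $|x(\cP_0)|\geq 3$, and at index $7$ otherwise
\For{$t=0,1,2,\ldots$, until $\cE$ reaches index $J$ or $-J$}
\If{$t=0$ or $\cE$ is at index $0$}
\State Draw new independent uniform signs for all diamonds
\EndIf
\If{stage $t$ is calm}
\State \textbf{Return:} step toward index $0$, or rest if already there
\ElsIf{$|g_s|<1/2$ for every stage $s\leq t$ of the current alarm}
\State \textbf{Dither:} step left or right according to a new fair coin
\Else
\State Let $s$ be the first stage of the current alarm with $|g_s|\geq 1/2$
\State \textbf{Flee:} step right if $g_s>0$, and left if $g_s<0$
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:blind}
Suppose that $\cE$ follows Algorithm~\ref{alg:evade} against a blind pursuer. With probability at least $1-3T\,2^{-m}$, the algorithm runs for $T$ stages and the Euclidean distance between the players is at least $3/8$ throughout these stages.
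\end{lemma}

There are two ways for the strategy to fail. The evader may dither for too long, or he may be pushed to an end of the rails. We treat these in the next two subsections.

\subsection{Keeping the Distance}

We begin by showing that a blind pursuer cannot stay level with a dithering evader.

\begin{lemma}\label{lem:dither}
For each $t$, the probability that $\cE$ dithers in all of the stages $t,t+1,\ldots,t+m$ is at most $2^{-m}$.
\end{lemma}

\begin{proof}
Condition on everything before the coin toss of a dither stage $s$. The point $\cP_{s+1}$ is fixed, so the two possible values of $g_{s+1}$ differ by $2(1-\eps)\geq1$. At most one of them lies in $(-1/2,1/2)$. Hence $\cE$ dithers in stage $s+1$ with conditional probability at most $1/2$. Apply this for $s=t,\ldots,t+m-1$.
\end{proof}

\begin{lemma}\label{lem:safe}
As long as the algorithm is running and $\cE$ has not dithered in $m+1$ consecutive stages, the players are at Euclidean distance at least $3/8$ after every move.
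\end{lemma}

\begin{proof}
During one stage, the horizontal and vertical separations of the players each change by at most $2$. There are three cases.

\textbf{Case 1: the stage is calm.} One of the two separations is at least $3$ at the start of the stage, so it remains at least $1$.

\textbf{Case 2: $\cE$ dithers.} Let $s$ be the first stage of the alarm. Then $|g_s|<1/2$, and so $|g_{s-1}|<3$. Stage $s-1$ was calm, so it began with vertical separation at least $3m$. The evader has dithered in every stage from $s$ on, and there are at most $m$ of these, counting the current one. Until the current stage ends, the vertical separation is therefore at least $3m-2(m+1)\geq1$.

\textbf{Case 3: $\cE$ flees.} By symmetry, suppose that he began to flee at stage $s$ with $g_s\geq1/2$. In each round since then, he has first moved right by $(1-\eps)/\tau$, and the pursuer has then moved right by at most $1/\tau$. His horizontal lead thus falls by at most $\eps/\tau$ per round. He can step right in at most $2J$ consecutive stages. By \eqref{eq:param}, his lead is always at least $1/2-2J\eps=3/8$.
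\end{proof}

\subsection{Staying on the Rails}

An \textbf{excursion} begins whenever the evader draws new signs, and lasts until he next draws them. The following lemma shows that a pursuer who pushes him to the end of the rails must guess every sign along the way.

\begin{lemma}\label{lem:excursion}
For each $t$, the probability that an excursion begins at stage $t$ and reaches index $J$ is at most $2^{-m}$. The same holds for index $-J$.
\end{lemma}

\begin{proof}
We treat index $J$. The argument for $-J$ is its mirror image. For $1\leq i\leq m$, let $t_i$ be the first stage $s\geq t$ with $x(\cP_s)\geq X_i$. The pursuer is blind, so $t_i$ and $\cP_{t_i}$ do not depend on the evader's coins. Let $w_i\in\{1,-1\}$ be the sign drawn at stage $t$ for the $i$th diamond on the right, where $w_i=1$ means the upper rail. We claim that if the excursion reaches $J$, then every $t_i$ is finite and
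\begin{equation}\label{eq:guess}
w_i\,y(\cP_{t_i})>0\qquad\text{for all } 1\leq i\leq m .
\end{equation}
This event has probability at most $2^{-m}$, so the claim proves the lemma.

Suppose that the excursion reaches $J$. The evader's index is then positive from stage $t+1$ until he gets there. During this time he steps left in every calm stage. So he steps right only in tense stages, when the gap is less than $3$ in absolute value. This has three consequences.

First, at the start of his last step we have $x(\cP)>x_{J-1}-3>X_m$. Hence every stage $t_i$ begins before he reaches $J$. Second, we have $|x(\cP_t)|<3$, because he either starts the game at index $7$ or leaves index $0$ in a tense stage. Therefore $t_i-t> X_1-3>8$. Third, since $x(\cP_s)<X_i$ for $t\leq s<t_i$, we have
\begin{equation}\label{eq:close}
x(\cE_s)\leq X_i+4\qquad\text{for } t\leq s\leq t_i .
\end{equation}

Assume for a contradiction that $w_i\,y(\cP_{t_i})\leq0$ for some $i$. We show that each stage $s$ with $t_i-8\leq s<t_i$ is calm. The pursuer's speed gives
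\[
X_i-8\leq x(\cP_s)<X_i\qquad\text{and}\qquad w_i\,y(\cP_s)\leq 8 .
\]
If $|g_s|\geq3$, then there is nothing to prove. Otherwise $|x(\cE_s)-X_i|<11$, so the evader is within $12$ indices of $(2i-1)\ell$. It follows that $w_i\,y(\cE_s)\geq4m-12\sigma\geq4m-1$. The vertical separation is then at least $4m-9\geq3m$, and the stage is calm.

The evader therefore steps left in all eight of these stages. By \eqref{eq:close},
\[
x(\cE_{t_i})\leq X_i+4-8(1-\eps)\leq X_i-3 .
\]
Thus $g_{t_i}\leq-3$. He has passed the pursuer, and stage $t_i$ is calm.

Finally, we show by induction that he keeps stepping left until he reaches index $0$. Suppose that he has stepped left in the stages $t_i,\ldots,s-1$ and is still at a positive index. There are at most $J$ of these stages, and each one increases the gap by at most $\eps$. Hence $g_{s'}\leq-3+J\eps<-2$ for all $t_i\leq s'\leq s$. If stage $s$ is calm, then he steps left. If it is tense, then its alarm began after stage $t_i$ with a gap below $-2$, so he flees to the left. The excursion thus ends at index $0$ without reaching $J$. This contradiction proves \eqref{eq:guess}.
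\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:blind}]
Apply Lemmas~\ref{lem:dither} and~\ref{lem:excursion} for $t=0,\ldots,T-1$. Outside an event of probability at most $3T\,2^{-m}$, the evader neither dithers $m+1$ times in a row nor reaches $\pm J$ during the first $T$ stages. Lemma~\ref{lem:safe} then gives the bound on the distance.
\end{proof}

\subsection{Hiding the Evader}

A pursuer whose sensor never reports the evader is no better off than a blind one. We use this observation to prove both lower bounds.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Take $\tau=4$ and $\delta=\eps/64$. Let $h(x)$ be the function whose graph is the upper rail, extended by zero, and let
\[
Q_0=\{(x,y): |x|\leq x_J+1,\ |y|\leq h(x)+\delta\}.
\]
This is a simple polygon that contains both rails. Divide each rail edge into four equal parts, and call the endpoints of these parts \textbf{stations}. Algorithm~\ref{alg:evade} places the evader at a station after every move.

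We attach a \textbf{notch} to the outside of $Q_0$ directly above each station of the upper rail, and directly below each remaining station. A notch is an L-shaped corridor of width $\delta/100$. It runs vertically away from $Q_0$ for distance $\delta/3$, and then horizontally for distance $\delta/3$. The upper and lower walls of $Q_0$ have slope less than $1/2$ in absolute value, so the horizontal leg does not meet $Q_0$. Stations on the same rail are more than $1/5$ apart horizontally, so the notches are disjoint. The union $Q$ of $Q_0$ and the notches is a simple polygon. It has $O(J)=O(m^4)$ vertices and diameter $O(m^4)$.

The \textbf{hiding point} of a station is the midpoint of the dead end of its notch. It is within shortest path distance $2\delta$ of the station. It can be seen only from inside the notch, and hence only from within distance $\delta$.

The evader runs Algorithm~\ref{alg:evade} with the coordinates of the stations, but he stands at the corresponding hiding points. By \eqref{eq:edge}, each of his moves has length at most
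\[
\frac{1-\eps/4}{4}+4\delta=\frac14 ,
\]
so it is legal.

Now fix the coins of the pursuer. Consider the sequence of positions that she takes if she never sees the evader. This sequence defines a blind pursuer, and the real game agrees with the game against this blind pursuer up to and including the first sighting. On the event of Lemma~\ref{lem:blind}, the blind pursuer stays at Euclidean distance at least $3/8-2\delta>1/4$ from the evader's hiding point for $T$ stages. So there is no sighting during these stages, the two games agree, and $d(\cP,\cE)>1/4$ throughout. Average over the pursuer's coins, and enlarge $Q$ by a factor of $4$ to restore unit moves. Since $T$ stages contain at least $T$ rounds, this proves the probability bound.

Taking $T=\lfloor2^m/6\rfloor$, the capture time is at least $T+1$ with probability at least $1/2$. Its expectation is therefore at least $2^m/12$.
\end{proof}

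\begin{proof}[Proof of Theorem~\ref{thm:range}]
Take $\tau=3\rho$, and enlarge the bounding rectangle of the rails by a factor of $\tau$. The evader follows Algorithm~\ref{alg:evade} on the rails themselves. The distance guaranteed by Lemma~\ref{lem:blind} becomes $3\tau/8>\rho$, which is beyond both the sensing range and the capture distance. The last two paragraphs of the previous proof now apply.
\end{proof}

\section{Pursuit with Four Pursuers}\label{sec:four}

In this section, we prove Theorem~\ref{thm:four}. The difficulty is to guard a frontier against an evader who may be out of sight. We use the radii of discs inscribed in $Q$. An unseen evader is outside such a disc, and this turns out to be all that the guard needs to know.

\subsection{Overview}

\begin{definition}
Let $c\in Q$, and let $u$ be a point of $\partial Q$ nearest to $c$. The segment $cu$ is a \textbf{spoke} with \textbf{center} $c$ and \textbf{foot} $u$. Its \textbf{disc} is the closed disc with center $c$ and radius $|c-u|$, which is contained in $Q$.
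\end{definition}

\begin{definition}
The evader is \textbf{exposed} if $d(\cP,\cE)\leq1$ for some pursuer $\cP$ at the start of the pursuers' turn.
\end{definition}

The pursuers work in two pairs, which take turns sealing off a shrinking part of $Q$ with two spokes. If they head for the right corner of $Q$, then the evader is captured or exposed. An exposed evader may still be invisible, but one more guess is enough to capture him.

The spokes come from the \textbf{medial axis} of $Q$, which is the closure of the set of points with at least two nearest points on $\partial Q$. We recall its structure \cite{lee,ccm}. It is a tree with $O(n)$ edges, whose leaves are the convex vertices of $Q$. Each edge is a segment or a piece of a parabola. Each edge also has two \textbf{sites}, which are sides or reflex vertices of $Q$. For every point $c$ of the edge, the points of these two sites nearest to $c$ are feet of spokes with center $c$.

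Root this tree at a leaf, and subdivide its edges into \textbf{arcs} of length at most $1/2$. Each edge is a convex curve in $Q$ and so has length $O(D)$. We therefore need only $O(nD)$ arcs. The \textbf{cell} $R(A)$ of an arc $A$ is the union of the two spokes just described, over all $c\in A$. We use the following standard facts about this decomposition.

\begin{enumerate}
\item[(M1)] The cells cover $Q$.
\item[(M2)] Let $v$ be an internal node with parent arc $A$ and child arcs $B_1,\ldots,B_k$ in angular order. There are exactly $k+1$ spokes $s_0,\ldots,s_k$ with center $v$. The spokes of $A$ at $v$ are $s_0$ and $s_k$, and those of $B_j$ are $s_{j-1}$ and $s_j$.
\item[(M3)] For $i<j$, let $Q(v,i,j)$ be the union of the cells of $B_{i+1},\ldots,B_j$ and of all arcs below them. This is one of the two closed pieces into which $s_i\cup s_j$ cuts $Q$. In particular, every path in $Q$ that leaves $Q(v,i,j)$ meets $s_i\cup s_j$.
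\end{enumerate}

At a leaf $v$, both spokes of the incident arc are the single point $v$.

\subsection{Guarding a Spoke}

Let $s$ be a spoke with center $c$ and length $r$. For $Z\in Q$, let $\pi_s(Z)$ be the point of $s$ at distance $\min\{|c-Z|,r\}$ from $c$. The map $\pi_s$ fixes every point of $s$, and it satisfies
\begin{equation}\label{eq:lip}
d(\pi_s(Z),\pi_s(Z'))\leq|Z-Z'|\leq d(Z,Z').
\end{equation}
A pursuer \textbf{guards} $s$ if she ends each of her turns at $\pi_s(\cE)$.

\begin{lemma}\label{lem:guard}
From any position, a line-of-sight pursuer can begin to guard $s$ within $2\lceil D\rceil+1$ rounds, and she can then guard it indefinitely. If the path of an evader move meets a guarded spoke, then the evader is exposed after that move.
\end{lemma}

\begin{proof}
A pursuer standing on $s$ always knows $\pi_s(\cE)$. Indeed, she sees the whole disc of $s$. If she does not see the evader, then he is outside the disc and $\pi_s(\cE)$ is the foot of $s$.

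She first walks to $c$, which takes at most $\lceil D\rceil$ rounds. From then on, let $a$ and $b$ be the distances from $c$ to $\cP$ and to $\pi_s(\cE)$. Initially $a=0\leq b$. An evader move changes $b$ to some $b'$ with $|b'-b|\leq1$, and she responds by moving along $s$ to distance $\min\{a+1,b'\}$ from $c$. This is legal because $b'\geq a-1$, and it preserves $a\leq b$. The value of $a$ grows by one per round until it equals $b$, and they remain equal afterwards. Since $b\leq D$, this takes at most $\lceil D\rceil+1$ rounds.

Now suppose that $s$ is guarded, and that the evader moves from $Z$ to $Z'$ along a path through $W\in s$. The guard is at $\pi_s(Z)$. By \eqref{eq:lip},
\[
d(\pi_s(Z),Z')\leq d(\pi_s(Z),W)+d(W,Z')\leq d(Z,W)+d(W,Z')\leq1 .\qedhere
\]
\end{proof}

Next, we show that a cell is too thin to hide in.

\begin{lemma}\label{lem:cell}
Let $v$ be an end of the arc $A$, and suppose that both spokes of $A$ at $v$ are guarded. If $\cE$ lies in $R(A)$ after each of two consecutive evader moves, then he is captured or exposed in one of these two rounds.
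\end{lemma}

\begin{proof}
A point $Z\in R(A)$ has the form $(1-\alpha)c+\alpha u(c)$, where $c\in A$, $0\leq\alpha\leq1$, and $u(c)$ is the nearest point to $c$ on one of the two sites. A site is convex, so the map $u$ is $1$-Lipschitz. Slide $c$ along $A$ to $v$ while keeping $\alpha$ fixed. This carries $Z$ along a path in $Q$ of length at most $1/2$ to one of the guarded spokes, say $s$. By \eqref{eq:lip}, we have $d(\pi_s(Z),Z)\leq1$.

The two guarded spokes have the same disc. If $\cE$ is in this disc in either round, then the guard of the corresponding spoke $s$ ends that round seeing him from distance at most one, so he is captured. Otherwise both guards are at their feet after the first round. In the second round, $\pi_s(\cE)$ is one of these feet, so he is exposed.
\end{proof}

\subsection{Sweep Strategy}

Algorithm~\ref{alg:sweep} sweeps $Q$ from the root toward a \textbf{target} leaf. Each instruction to guard new spokes is allotted exactly $2\lceil D\rceil+1$ rounds. At most four spokes are assigned at any time. There are $O(nD)$ such instructions, so a sweep lasts at most $T$ rounds for some $T=O(nD^2)$. The order of lines~\ref{line:seal} and~\ref{line:test} is important: the pursuers separate two branches before they reveal which one they will follow.

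\begin{algorithm}[ht]
\caption{Sweep Strategy}\label{alg:sweep}
\begin{algorithmic}[1]
\Require a target leaf other than the root
\State $A\leftarrow$ the arc at the root
\Loop
\State $v\leftarrow$ the lower end of $A$
\State Two free pursuers guard the spokes of $A$ at $v$
\State Wait two rounds, and then release all other guards\label{line:wait}
\State Stop if $v$ is a leaf
\State Label $B_1,\ldots,B_k$ and $s_0,\ldots,s_k$ as in (M2), and set $j\leftarrow1$
\While{$j<k$}
\State A free pursuer guards $s_j$\label{line:seal}
\If{the path from $v$ to the target uses $B_j$}\label{line:test}
\State Release the guard of $s_k$, and leave the while loop
\Else
\State Release the guard of $s_{j-1}$, and set $j\leftarrow j+1$
\EndIf
\EndWhile
\State $A\leftarrow B_j$
\EndLoop
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:sweep}
For all starting positions and every deterministic evader strategy, there is a target for which $\cE$ is captured or exposed during the sweep.
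\end{lemma}

\begin{proof}
Suppose not. The target is consulted only in line~\ref{line:test}, and at each test both answers are consistent with some target. All targets that give the same answers so far lead to the same play so far. We may therefore choose the answers one at a time as the game unfolds.

We maintain the following invariant at the top of the outer loop. The evader is in the union of the cells of $A$ and the arcs below it, and he cannot leave this region without meeting a guarded spoke. This is true at the start by (M1).

Consider the two rounds of line~\ref{line:wait}. The evader is not exposed, so by Lemma~\ref{lem:guard} he is still in the region of the invariant. By Lemma~\ref{lem:cell}, he is outside $R(A)$ in at least one of these rounds. Hence $v$ is not a leaf, and in that round he is in $Q(v,0,k)$. The spokes $s_0$ and $s_k$ are guarded, so he remains there by (M3).

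Now suppose that an iteration of the while loop begins with the evader in $Q(v,j-1,k)$ and with $s_{j-1}$ and $s_k$ guarded. After line~\ref{line:seal}, the spoke $s_j$ is guarded too, and he lies in $Q(v,j-1,j)$ or in $Q(v,j,k)$. We answer yes in the first case, and no otherwise. Either way, the two spokes that stay guarded confine him to the chosen piece. When the while loop ends, he is confined to $Q(v,j-1,j)$, which is the invariant for $B_j$.

So the sweep descends forever without reaching a leaf. This is impossible in a finite tree.
\end{proof}

\subsection{Catching the Evader}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
The pursuers make repeated independent attempts. At the start of an attempt, they secretly choose a target leaf, a round $t\in\{1,\ldots,T\}$, one of the four pursuers, and a vertex $z$ of $Q$. These choices are uniform and independent. They then run Algorithm~\ref{alg:sweep}. If it is still running in round $t$, then the chosen pursuer abandons it and moves to $z$, provided that $z$ is within distance one of her. The attempt ends after round $t$. In addition, a pursuer who starts her turn seeing the evader within distance one captures him by standing still.

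Condition on the history before the attempt and on the evader's coins. With probability at least $1/n$, the target is one given by Lemma~\ref{lem:sweep}. Let $t^*$ be the first round of the uninterrupted sweep in which $\cE$ is captured or exposed. With probability $1/T$ we have $t=t^*$, and the play is then unchanged through the evader's move in round $t^*$.

If the sweep itself would capture him in that round, then it still does so whenever a different pursuer is chosen, which has probability $3/4$. Otherwise he is exposed to some pursuer $\cP$. If she sees him, then she captures him. If not, then the shortest path from $\cP$ to $\cE$ bends at one or more vertices of $Q$. The last of these vertices sees $\cE$ and is within distance one of both players. With probability $1/(4n)$, this pursuer and this vertex are the chosen ones, and he is captured.

Each attempt therefore succeeds with probability at least $1/(4n^2T)$, and it lasts at most $T$ rounds. The expected capture time is at most $4n^2T^2=O(n^4D^4)$.
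\end{proof}

\section{Conclusion}\label{sec:conclusion}

In arbitrary simple polygons, one randomized line-of-sight pursuer can locate the evader quickly, but she may need exponential time to get near him. Four pursuers always capture him in polynomial expected time. We have not determined whether two or three are enough when there is no bound on the feature size.

We also have not settled whether one pursuer can achieve polynomial time when the vertices of $Q$ are at least one step apart. Our evader needs to travel at nearly full speed without being seen, and in Theorem~\ref{thm:one} this is made possible by small notches. A lower bound for polygons with large features would need a different mechanism.

Finally, we have not optimized the exponents. In our construction, the diamonds have height of order $m$ so that the evader has time to dither. They have length of order $m^3$ so that $m$ detours cost him only a constant distance. It would be interesting to find the true order of the logarithm of the capture time, even for a pursuer with a bounded sensing range in a square.

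\end{document}
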